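# From Hopfield to Imry and Ma: Spontaneous parallel processing on hierarchical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium of the Hopfield network on Dyson's hierarchical lattice, where couplings decay with exponent $2\rho$, $\rho\in(1/2,1)$. Variational bounds have suggested that this network can retrieve serially, and also in parallel, for every such $\rho$. We prove that its Gibbs measure behaves differently. For $\rho>3/4$ the serial capacity is exactly two: two patterns are retrieved at low noise, while with three or more there is no serial phase at any noise level. When the leaves of the hierarchy are large modules, $\rho=3/4$ is the exact threshold. Below it the whole network retrieves one pattern. At and above it each of the $p\ge3$ patterns is retrieved by a fraction close to $1/p$ of the modules, even under a small stimulus that favours one of them.

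---

Associative memory is well understood when all neurons interact with equal strength [1,2], and the rigorous theory of that mean-field setting is still advancing [3]. Far less is known for modular networks, whose couplings weaken with distance. Agliari, Barra, Galluzzi, Guerra, Tantari and Tavani addressed them by placing the Hebb rule on Dyson's lattice [4], which gives the hierarchical Hopfield model (HHM) [5,6]. Using lower bounds on the pressure [7], signal-to-noise estimates and simulations, they found serial states, where all neurons follow one pattern, and parallel states, where different communities follow different patterns. Their self-consistency equations have serial solutions for every $\rho$ and every finite $p$. A lower bound, however, cannot decide which states the Gibbs measure selects, and to our knowledge this question has stayed open.

There is reason to doubt the serial picture. Chance correlations among the patterns split their free energies by an amount of order $\sqrt N$ in a system of $N$ neurons [8]. Quenched disorder is also known to govern the overlap profiles of the Kac–Hopfield chain [9], which has no long-range order even with one pattern. In the HHM a community is tied to its surroundings by an energy of order $N^{2-2\rho}$, so the Imry–Ma comparison [10] points to $\rho=3/4$. For long-range Ising models in an explicit random field, this threshold is established by the work of Aizenman and Wehr [11] on one side and by [12,13] on the other. The HHM has no such field, and its disorder is discrete. The main task is to prove that an effective field is nevertheless present. For $p=2$ it is not.

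We first treat $p\le2$, where the network reduces to Dyson ferromagnets, and prove serial retrieval for $\rho<3/4$. We then exclude serial retrieval for $\rho>3/4$, with no small parameter. Finally we identify the state that replaces it in modular networks.

The network has $2^n$ modules of $R$ neurons $\sigma_i=\pm1$, so $N=R2^n$. The vectors $\xi_i\in\{\pm1\}^p$ are independent and uniform, and $p$ is fixed. Modules are the blocks of level $0$, and two sibling blocks of level $l$ form a block of level $l+1$. The Mattis overlap of a block $B$ is $m_B=|B|^{-1}\sum_{i\in B}\xi_i\sigma_i$, and $m$ is that of the whole network. The Hamiltonian is

$$H_n=-\frac R2\sum_{l=1}^n\lambda^l\sum_{B\text{ of level }l}|m_B|^2,\qquad \lambda=2^{2-2\rho}\in(1,2).\tag{1}$$

For $R=1$ this is exactly the model of [5]. Note that $\rho>3/4$ means $\lambda^2<2$. We put

$$\theta=\lambda/2,\qquad a=\theta/(1-\theta)>1,\qquad \hat\beta=a\beta,\qquad\gamma=R\hat\beta .$$

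For a block $B$ of level $n$, taken in isolation, let

$$\varphi_B(u)=\frac1{\gamma\lambda^n}\log\sum_\sigma e^{-\beta H_n+\gamma\lambda^nu\cdot m_B},\tag{2}$$

and let $\langle\cdot\rangle_{n,u}$ be the corresponding Gibbs average. The function $\varphi_B$ is even and convex, with gradient $\langle m_B\rangle_{n,u}\in[-1,1]^p$.

The stimulus $u$ is a field of order $\theta^n\to0$ per neuron, the same order as the field that a larger network would exert on $B$. We take $u\in\mathcal K=[-2,2]^p$, a cube of diameter $L=4\sqrt p$.

Let $\Sigma_q=\{\pm qe_1,\dots,\pm qe_p\}$ be the set of single-pattern overlaps of amplitude $q$. We call the network **$(q,\eta)$-serial** if it retrieves a single pattern under each of these stimuli:

$$\lim_{n\to\infty}\mathbb E\big\langle\mathbf 1\{\operatorname{dist}(m,\Sigma_q)>\eta\}\big\rangle_{n,u}=0\quad\text{for every }u\in\mathcal K.$$

For $\hat\beta>1$, let $q_*>0$ solve $q_*=\tanh(\hat\beta q_*)$.

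**Theorem 1.** *Let $\eta>0$.*

*(a) If $p\le2$ and $R=1$, then for every $\rho\in(1/2,1)$ the network is $(1,\eta)$-serial for all large $\beta$.*

*(b) For any $p$ and $\hat\beta>1$, the network is $(q_*,\eta)$-serial if $\rho<3/4$ and $R$ is large enough. The same holds for $R=1$ if $\rho$ is close enough to $1/2$.*

**Theorem 2.** *Let $p\ge3$, $\rho\in(3/4,1)$ and $q\in(0,1]$. There is $\eta=\eta(p,\rho,q)>0$ such that the network is not $(q,\eta)$-serial for any $\beta>0$ and any $R\ge1$.*

**Theorem 3.** *Let $p\ge3$, $\rho\in[3/4,1)$, $\hat\beta>1$ and $0<\eta<q_*/2$. For every large enough $R$ there is $c>0$ such that, almost surely and for all large $n$, the following event has probability at least $1-e^{-cN}$ under $\langle\cdot\rangle_{n,0}$: for each $\mu$, the fraction of modules whose overlap is within $\eta$ of $\pm q_*e_\mu$ lies in $[1/p-\eta,\,1/p+\eta]$.*

Two identities underlie the proofs. First, if $B$ has level $n+k$ and $b$ runs over its blocks of level $n$, the top $k$ levels contribute $\gamma\lambda^nQ_k((m_b)_b)$ to $-\beta H_{n+k}$, where

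$$Q_k(x)=\frac12\sum_{b,b'}J_{bb'}\,x_b\cdot x_{b'},\qquad J_{bb'}=\frac1a\sum_{j=\max(d,1)}^k(\lambda/4)^j,\qquad\sum_{b'}J_{bb'}=1-\theta^k.\tag{3}$$

Here $n+d$ is the lowest level of a block containing both $b$ and $b'$. By (1), $Q_k$ is a sum of squares and hence convex.

Second, in a block of level $n+1$, the top level and the stimulus together contribute $\gamma\lambda^n$ times

$$(1-\theta)|m|^2+2\theta u\cdot m=\max_v\Big[2v\cdot m-\frac{|v-\theta u|^2}{1-\theta}\Big].\tag{4}$$

The maximum is attained at $v=\theta u+(1-\theta)m\in\mathcal K$. Below, primes denote the two halves of a block, and $o(1)$ refers to large levels.

**Proof of Theorem 1(a).** We use a recursion over levels in the manner of Dyson [4]. For $p=2$, let $S_\pm=\{i:\xi_i^2=\pm\xi_i^1\}$ and $m_\pm=N^{-1}\sum_{i\in S_\pm}\xi_i^1\sigma_i$. Then $m=(m_++m_-,\,m_+-m_-)$, and the network splits into two independent diluted ferromagnets. For $p=1$ there is just one.

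Fix one of these ferromagnets, with site set $S$ and block magnetizations $y_B$. Its deficit $d_B=|S\cap B|/|B|-|y_B|\in[0,1]$ vanishes at level $0$ and satisfies

$$d_B=\tfrac12(d'+d'')+\min(|y'|,|y''|)\,\mathbf 1\{y'y''<0\}.$$

Conditioning on the spins outside a block tilts its zero-field law by $e^{Ay^2+A'y}$ with $A\ge0$. This tilts the law of $|y|$ by an increasing function, so it can only lower the mean deficit.

In a zero-field block of level $l$ with $y'y''<0$, reversing one half multiplies the weight by at least $e^{\beta\lambda^l|y'y''|/2}$. The last term above therefore has mean at most $\sup_y ye^{-\beta\lambda^ly^2/2}\le(\beta\lambda^l)^{-1/2}$. By induction, every block has conditional mean deficit at most $d_\beta=\beta^{-1/2}/(\sqrt\lambda-1)$.

Now fix $k$ and consider the $2^k$ blocks of level $n-k$ under $\langle\cdot\rangle_{n,u}$. By Azuma's inequality, their average deficit exceeds $2d_\beta$ with probability at most $e^{-2^kd_\beta^2/2}$.

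If two of them have $y_by_{b'}<-\epsilon$, aligning all $2^k$ blocks with the field multiplies the weight by at least $e^{c_k\epsilon\beta\lambda^n}$. This map is at most $2^{2^k}$-to-one, so the event has probability $o(1)$.

Letting $n\to\infty$ and then $k\to\infty$, the global deficit is at most $3d_\beta$ with probability tending to one. Since $|S_\pm|/N\to1/2$ and $d_\beta\to0$ as $\beta\to\infty$, the claim follows. ∎

With more patterns the couplings are frustrated. For $\rho<3/4$ we control the disorder by concentration at each level, an idea that Okuyama and Ohzeki used for the random-field Dyson model [13].

**Proof of Theorem 1(b).** Put $w_B(u)=|u|^2/2-\varphi_B(u)$. At level $n+1$ the overlap takes at most $(1+R2^{n+1})^p$ values. Hence (4) gives, for $u\in\mathcal K$,

$$\theta w_B(u)\le\min_{v\in\mathcal K}\Big[\frac{w'(v)+w''(v)}2+\frac a2|u-v|^2\Big]\le\theta w_B(u)+\tau_n,\qquad\tau_n=\frac{p\log(1+R2^{n+1})}{\gamma\lambda^n}.\tag{5}$$

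Moreover, $v=\theta u+(1-\theta)m$ satisfies the upper bound whenever the value $m$ has Gibbs probability at least $(1+R2^{n+1})^{-2p}$. The remaining values have total probability $o(1)$.

By (3), changing one $\xi_i$ changes $\varphi_B(u)$ by at most $4p/(R\lambda^n)$ at level $n$. The Efron–Stein inequality [14], applied on a grid in $\mathcal K$ and combined with the Lipschitz bound, gives

$$\mathbb E\sup_{\mathcal K}|w_B-\mathbb Ew_B|\le s_n:=C_p\big(R^{-1/2}(\sqrt2/\lambda)^n\big)^{2/(p+2)}.$$

Let $f_n=\mathbb Ew_B-\min_{\mathcal K}\mathbb Ew_B$, which lies in $[0,12p]$, and let $\epsilon_n=2s_n+2\tau_n$. Then

$$\Big|\theta f_{n+1}(u)-\min_{v\in\mathcal K}\big[f_n(v)+\tfrac a2|u-v|^2\big]\Big|\le\epsilon_n.\tag{6}$$

Sample $m$ from $\langle\cdot\rangle_{n,u}$. Set $u_n=u$ and $u_{n-1}=\theta u+(1-\theta)m$, and choose $u_{n-2},u_{n-3},\dots$ as successive minimizers in (6). With probability tending to one, for all $j<n$,

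$$f_j(u_j)+\tfrac a2|u_{j+1}-u_j|^2\le(12p+1)\theta^{n-j}+\sum_{i\ge j}\epsilon_i.\tag{7}$$

Fix $k$. By (6), every path in $\mathcal K$ that starts at $u$ satisfies

$$\theta^{-k}f_{n-k}(u_{n-k})+\frac a2\sum_{j=1}^k\theta^{-j}|u_{n-j+1}-u_{n-j}|^2\ge f_n(u)-o(1),$$

and our path gives equality up to $o(1)$. By strict convexity, it is within $o(1)$ of the best path with the same endpoints, whose increments are proportional to $\theta^j$. Reading off the first increment gives

$$m=u+\frac{u_{n-k}-u}{1-\theta^k}+o(1).$$

Fix a level $n_0$ and put $\Lambda=\sum_{j\ge n_0}(2\sum_{i\ge j}\epsilon_i)^{1/2}$. Take $k$ large and sum the increments bounded by (7). With probability tending to one, $m$ is then within $2\Lambda$ of the set $\{f_{n_0}\le\Lambda^2\}$.

At level $0$, $\mathbb Ew_B$ is the mean-field function of [2],

$$F(u)=|u|^2/2-\hat\beta^{-1}\,\mathbb E\log2\cosh(\hat\beta\,\xi\cdot u).$$

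Its minimizers are exactly $\Sigma_{q_*}$. Indeed, $s\mapsto\log\cosh\sqrt s$ is strictly concave, and $|\xi\cdot u|$ is constant only for $u$ on an axis.

For fixed $\rho<3/4$, take $n_0=0$. Then $\Lambda\to0$ as $R\to\infty$, which proves the first claim. For $R=1$, take $n_0$ so large that $\Lambda$ is small uniformly in $\lambda\ge3/2$. As $\rho\downarrow1/2$ we have $\theta\to1$ and $\beta=\hat\beta/a\to0$, so $f_{n_0}\to F-\min F$ uniformly on $\mathcal K$. This proves the second claim. ∎

We turn to Theorem 2. Here we must follow a small free-energy difference through a very large number of levels, so we need the exact form of (4), the usual Gaussian recursion for hierarchical models [15]:

$$e^{\gamma\lambda^{n+1}\varphi_B(u)}=C_n\int\exp\Big\{\gamma\lambda^n\Big[\varphi'(v)+\varphi''(v)-\frac{|v-\theta u|^2}{1-\theta}\Big]\Big\}\,dv.\tag{8}$$

The constant $C_n$ depends on neither $u$ nor $\xi$. Let $P_u$ be the normalized integrand. Then $\nabla\varphi_B(u)=\int\frac12(\nabla\varphi'+\nabla\varphi'')\,dP_u$.

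Given $\sigma$, the variable $v$ is Gaussian with mean $\theta u+(1-\theta)m$ and variance $(1-\theta)/(2\gamma\lambda^n)$ per coordinate. Hence $P_u(\mathcal K)\ge1-r_n$ for $u\in\mathcal K$. Here and below, $r_n$ stands for a bound $Ce^{-c\gamma\lambda^n}$ that is uniform in $\xi$.

Write $\Sigma=\Sigma_q$, $\varphi^*(u)=\max_{x\in\Sigma}u\cdot x$, $\kappa=(1-\theta)q^2/2$ and $t_0=\kappa^2/75$. Each $x\in\Sigma$ belongs to the convex cell

$$\mathcal C_x=\Big\{v:\ \|v\|_\infty\le\tfrac{3+\theta}2,\ \ v\cdot(x-y)\ge\kappa\ \text{ for all }y\in\Sigma\setminus\{x\}\Big\}.$$

With $\operatorname{osc}=\sup-\inf$, we attach three numbers to a block:

$$\delta(B)=\operatorname{osc}_{\mathcal K}(\varphi_B-\varphi^*),\qquad I(B)=\max_x\sup_{\mathcal C_x}|\nabla\varphi_B-x|,\qquad\Delta(B)=\operatorname{osc}_\Sigma\varphi_B.$$

The last one measures the effective random field. Clearly $\Delta\le\delta$ and $I\le2\sqrt p$. Convexity, applied on balls of radius $\kappa/2$ around points of $\mathcal C_x$, gives $I\le2\delta/\kappa$.

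**Lemma 1.** *Let $B$ have level $n+1$, and let both halves have $\delta\le3t_0$. Then $P_u(\bigcup_x\mathcal C_x)\ge1-r_n$ for $u\in\mathcal K$, and $P_u(\mathcal C_x)\ge1-r_n$ for $u\in\mathcal C_x$. Moreover,*

$$I(B)\le\tfrac12(I'+I'')+r_n,\qquad\delta(B)\le\Delta'+\Delta''+2L(I'+I'')+o(1).\tag{9}$$

*Proof.* Put $s=3t_0$ and $v_x=\theta u+(1-\theta)x$. On $\mathcal K$, the bracket in (8) differs by a function of oscillation at most $2s$ from

$$\Xi(v)=\max_{x\in\Sigma}\Big[-2\theta\big(\varphi^*(u)-u\cdot x\big)-\frac{|v-v_x|^2}{1-\theta}\Big].$$

Since $\Xi\ge-s$ on a ball of fixed radius in $\mathcal K$, the set $\{v\in\mathcal K:\Xi<-4s\}$ has probability at most $r_n$.

If $\Xi(v)\ge-4s$, some $x$ has $\theta(\varphi^*(u)-u\cdot x)\le2s$ and $|v-v_x|\le2\sqrt s$. Then $v\cdot(x-y)\ge2\kappa-2s-4\sqrt s\ge\kappa$ for $y\ne x$, and $v\in\mathcal C_x$. If $u\in\mathcal C_y$, then necessarily $x=y$, because $\theta\kappa>2s$. This proves the first two claims and the bound on $I$.

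For the bound on $\delta$, restrict (8) to $\bigcup_x\mathcal C_x$. On this set $\varphi'-\varphi^*$ has oscillation at most $\Delta'+2LI'$, and likewise for $\varphi''$. With $\varphi^*$ in place of both, the restricted integral returns $\varphi^*(u)+\text{const}+o(1)$. ∎

**Lemma 2.** *Change the patterns in a block $b$ of level $l$, contained in a block $B$ of level $l+i$, and mark the new quantities by a tilde. For large $l$, uniformly in $i$:*

*(i) $\lambda^i\operatorname{osc}_{\mathcal K}(\tilde\varphi_B-\varphi_B)\le\operatorname{osc}_{\mathcal K}(\tilde\varphi_b-\varphi_b)+o(1)\le9p$.*

*(ii) Suppose that all blocks $A$ with $b\subseteq A\subsetneq B$, and their siblings, have $\delta\le3t_0$ before and after the change. Then for $x\in\Sigma$, the number $\lambda^i(\tilde\varphi_B-\varphi_B)(x)$ lies, up to $o(1)$, between the infimum and the supremum of $\tilde\varphi_b-\varphi_b$ on $\mathcal C_x$.*

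*(iii) Fix $i_0$ with $9p\lambda^{-i_0}\le t_0/2$, and let $i\ge i_0$. Suppose that before the change the blocks in $B$ have $\delta\le t_0$ at level $l$ and $\delta\le t_0/2$ at all higher levels. Then $\tilde\delta(B)\le t_0$ and, summing over level $l$,*

$$\tilde I(B)\le2^{-i}\sum_{b'\ne b}I(b')+2\sqrt p\,2^{i_0-i}+r_l.$$

*Proof.* Restrict (8) to $\mathcal K$ for both sets of patterns. Then $\lambda^{n+1}(\tilde\varphi-\varphi)$ for a parent lies between the extremes of $\lambda^n(\tilde\varphi-\varphi)$ for the changed half, up to $r_n$. These errors are summable, and $\operatorname{osc}_{\mathcal K}(\tilde\varphi_b-\varphi_b)\le2\sqrt pL=8p$. This gives (i). Restricting to $\mathcal C_x$ instead, as Lemma 1 allows, gives (ii).

In (iii), part (i) shows that the ancestors of $b$ at levels $l+i_0$ and above keep $\tilde\delta\le t_0$. Iterate the first bound in (9) downward from $B$, and use $\tilde I\le2\sqrt p$ for the ancestor at level $l+i_0$. ∎

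**Lemma 3.** *Fix $k$ and let $B$ have level $n+k$. Suppose that for each of its blocks $b$ of level $n$, the function $\varphi_b(v)$ is within $\epsilon$ of $\max_{x\in X_b}[\ell_b(x)+v\cdot x]$ on $\mathcal K$, where $X_b\subset[-1,1]^p$ is finite. Then for $u\in\mathcal K$, up to an error $2^k\epsilon+o(1)$,*

$$\lambda^k\varphi_B(u)=\max_{x_b\in X_b}\Big[\sum_b\ell_b(x_b)+G(x)\Big],\qquad G(x)=Q_k(x)+\theta^ku\cdot\sum_bx_b.\tag{10}$$

*Proof.* Overlaps take polynomially many values. So both the hypothesis and the conclusion hold with error $o(1)$ when $\gamma\lambda^n\ell_b(x)$ is the logarithm of the zero-field partition function of $b$ restricted to $m_b=x$.

For any choice of $\ell_b$, write the convex function $G$ as the maximum of its tangent planes at points $y$ with $y_b\in[-1,1]^p$. The right side of (10) becomes

$$\max_y\Big\{G(y)-y\cdot\nabla G(y)+\sum_b\max_{x\in X_b}\big[\ell_b(x)+x\cdot\nabla_bG(y)\big]\Big\}.$$

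By (3), $\nabla_bG(y)\in\mathcal K$. Comparing the two choices of $\ell_b$ proves the lemma. ∎

**Proof of Theorem 2.** Assume that the network is $(q,\eta)$-serial, with $\eta\le q/4$. Every threshold chosen below depends only on $p$, $\rho$ and $q$.

*Step 1: typical blocks treat all patterns alike.* We show that for each $\epsilon'>0$, if $\eta$ is small enough, then

$$\mathbb P(\delta(B)>\epsilon')\to0\quad\text{as the level of $B$ grows}.\tag{11}$$

For $x\in\Sigma$, let $\gamma\lambda^n\ell_B(x)$ be the logarithm of the zero-field partition function restricted to $|m_B-x|\le\eta$. This function is even. Call $B$ *tame* if $\varphi_B(u)$ is within $3\sqrt p\,\eta$ of $\max_x[\ell_B(x)+u\cdot x]$ on $\mathcal K$. The serial property, applied on a finite grid of stimuli, shows that $B$ is tame with probability tending to one.

It therefore suffices to prove that, for given $t>0$ and small $\eta$, the probability that $B$ is tame with $\operatorname{osc}\ell_B>t$ tends to zero. Suppose it does not. By symmetry, along a sequence of levels $n$, each of the events

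$$A_{\mu\nu}=\{B\text{ is tame and }\ \ell_B(qe_\nu)=\max\ell_B\ge\ell_B(qe_\mu)+t\},\qquad\mu\ne\nu,$$

has probability bounded below.

Take $j$ with $p\le2^j<2p$, and cut a block $B$ of level $n+k$ into $2^j$ blocks of equal level, called sectors. Give each sector a pair $(\mu,\nu)$, so that every $\mu$ occurs. With probability bounded below, all level-$n$ blocks of each sector satisfy that sector's event $A_{\mu\nu}$. On this event normalize $\max\ell_b=0$ and use (10) with $|u|\le1$.

The choice $x_b=qe_\nu$ in each sector gives a value of at least $\max_{\Sigma^{2^k}}Q_k-(p+1)\lambda^k$. If instead the mean $\bar x$ of the $x_b$ has $|\bar x^\mu|>(1-\frac1{4p})q$, then at least $2^k/(4p)$ blocks in a sector that penalizes $\mu$ have $x_b=\pm qe_\mu$. The value is then at most $\max_{\Sigma^{2^k}}Q_k+\lambda^k-2^kt/(4p)$.

Choose $k$ with $2^kt/(4p)>(p+2)\lambda^k$. Every maximizer then has $\|\bar x\|_\infty\le(1-\frac1{4p})q$, so

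$$\max_\mu[\varphi_B(e_\mu)-\varphi_B(0)]\le\big(1-\tfrac1{4p}\big)q+6\sqrt p\,2^k\eta+o(1).$$

For a tame $B$ the left side is at least $q-6\sqrt p\,\eta$. For small $\eta$, the block $B$ thus fails to be tame with probability bounded below. This contradiction proves (11).

*Step 2: some blocks prefer one pattern.* Take a block $B$ of level $n+k$ in which all blocks of levels $n,\dots,n+k$ have $\delta\le\epsilon'$. By (11) it exists for large $n$. Number its level-$n$ blocks so that $1$ and $2$ are siblings. In these two, replace every $\xi_i$ by

$$\zeta_+=(1,\dots,1,1)\quad\text{and}\quad\zeta_-=(1,\dots,1,-1),$$

respectively. They become identical ferromagnets, with overlaps $s\zeta_+$ and $s'\zeta_-$, where $s$ and $s'$ are their mean spins. Let $\gamma\lambda^n\ell(s)$ be the logarithm of the zero-field probability of $s$. Then $\ell$ is even and $\ell\le0$.

Ginibre's inequality [16] says that replacing pair couplings by ferromagnetic ones of at least the same modulus yields correlations of at least $|\langle\sigma_i\sigma_j\rangle|$. Since $|\xi_i\cdot\xi_j|\le p$, it gives

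$$p\langle s^2\rangle\ge\mathbb E\langle|m|^2\rangle_{n,0}\ge q^2/2$$

for large $n$. Hence some value $s_0\ge q/(2\sqrt p)$ has $\ell(s_0)=o(1)$.

Apply (10) with $u\in\Sigma$, taking $X_b=\Sigma$ and $\ell_b$ constant for $b\ge3$. By (3), $J_0=J_{11}=J_{12}$ lies in $[(1-\theta)/2,\,1/3]$. Up to a constant independent of $u\in\Sigma$, the function to be maximized is

$$\ell(s)+\ell(s')+\tfrac p2J_0(s^2+s'^2)+(p-2)J_0ss'+(s\zeta_++s'\zeta_-)\cdot h-E(x),$$

where

$$h=\sum_{b\ge3}J_{1b}x_b+\theta^ku,\qquad E(x)=\frac14\sum_{b,b'\ge3}J_{bb'}|x_b-x_{b'}|^2+\frac{\theta^k}2\sum_{b\ge3}|x_b-u|^2.$$

We claim that $E(x)\ge q^2/(16a)$ unless $x_b=u$ for all $b\ge3$. If no $x_b$ equals $u$, the second sum is at least $q^2\theta^k(2^k-2)\ge q^2/2$, for $k\ge2$. Otherwise take a smallest block containing both kinds, say of level $n+j+1$. One half contains only one kind and the other half only the other, with at least $2^{j-1}$ of each. The first sum is then at least $q^24^{j-1}(\lambda/4)^{j+1}/a\ge q^2/(16a)$.

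Next, $|\zeta_\pm\cdot h|\le h_0:=(1-2J_0)q$, and $h_0\ge q/3$. For $s,s'\ge0$ define

$$\Psi(s,s')=\ell(s)+\ell(s')+\tfrac p2J_0(s^2+s'^2)+(p-2)J_0ss'+h_0(s+s').$$

For $u=qe_1$, the choice $x_b\equiv u$ attains $\max\Psi$. For $u=qe_p$, every value is at most $\Psi(|s|,|s'|)-E(x)$, and one of three losses occurs.

- If some $x_b\ne u$, we lose $q^2/(16a)$.
- If $\min(|s|,|s'|)<s_0/2$, we lose $h_0s_0/2-o(1)$, because replacing that argument by $s_0$ raises $\Psi$ by this much.
- Otherwise the field term is $h_0(s-s')$. The three terms $(p-2)J_0ss'$, $h_0s$ and $-h_0s'$ cannot all be positive, so we lose at least $\min\{(p-2)J_0s_0^2/2,\,h_0s_0\}$.

The last case is where $p\ge3$ is needed. We conclude that there is $c_1>0$, independent of $k$, such that the modified block has

$$\lambda^k\Delta\ge c_1-2^{k+1}\epsilon'-o(1).$$

Set $t_1=c_1\lambda^{-k}/2$ and $\epsilon=t_1/(24L)$. Since $\lambda<2$, we can fix $k>i_0$ so large that $t_1\le t_0/6$ and $2\sqrt p\,2^{i_0+1-k}\le\epsilon$. Then fix

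$$\epsilon'\le\min\{\kappa\epsilon/2,\ 2^{-k-3}c_1,\ t_1/8\},$$

and finally fix $\eta$ so that (11) holds.

Call a block *biased* if $\delta\le t_0$, $I\le3\epsilon$ and $\Delta>t_1$. Let $\alpha_l$ be the probability of this at level $l$. By Lemma 2(iii), the modified block is biased. Together with (11), this gives

$$\alpha_l>0\ \text{ for all large }l,\qquad\alpha_l\to0.\tag{12}$$

*Step 3: large distortions are no more frequent than biased blocks.* At level $l$, let

$$Y_l=\mathbb P(\delta>t_0)+\mathbb E(I-\epsilon)_+^2,$$

which tends to zero by (11). We show that, uniformly in $n\ge l$,

$$\sum_{j=l}^nY_j\le C\sum_{j=l}^n\alpha_j+o(1)\qquad(l\to\infty).\tag{13}$$

Call a block *clean* if $\delta\le t_0$, $I\le2\epsilon$ and $\Delta\le t_1$. A block of level $l$ is unclean with probability $U_l\le\epsilon^{-2}Y_l+\alpha_l$.

Let $B$ have level $l+i$, with $i\ge i_0$ fixed, and put $M=2^i$. Suppose that all its level-$l$ blocks are clean and none of its higher blocks is biased. By (9) and induction, all the higher blocks have

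$$I\le2\epsilon+o(1),\qquad\delta\le\tfrac52t_1+o(1)\le t_0/2,\qquad\Delta\le t_1.$$

If exactly one level-$l$ block is unclean, repair it by substituting an independent clean sample. Call $B$ *exceptional* if at least two of its level-$l$ blocks are unclean, or if a higher block is biased after the repair (if one was needed). Given that at most one block is unclean, the repaired blocks are independent clean samples. So for large $l$,

$$\mathbb P(B\text{ exceptional})\le M^2U_l^2+2M\sum_{j=1}^i\alpha_{l+j}.$$

If $B$ is not exceptional, apply Lemma 2(iii) to undo the repair. This gives $\delta(B)\le t_0$ and

$$I(B)-\epsilon\le\frac1M\sum_bW_b+r_l,\qquad W_b=(I(b)-\epsilon)_++2\sqrt p\,2^{i_0}\mathbf 1\{b\text{ unclean}\}.$$

The $W_b$ are independent and identically distributed, and $\mathbb P(W_b>0)\to0$ by (11). Also $\mathbb EW_b^2\le C'(Y_l+\alpha_l)$, with $C'$ independent of $i$. By Cauchy–Schwarz,

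$$\mathbb E\Big(\frac1M\sum_bW_b\Big)^2\le\Big(\frac1M+\mathbb P(W_b>0)\Big)\mathbb EW_b^2.$$

Choose $M\ge8C'$. Since $U_l^2=o(Y_l+\alpha_l)$, we obtain for large $l$

$$Y_{l+i}\le\tfrac12Y_l+C\sum_{j=0}^i\alpha_{l+j}+r_l.$$

Summing this inequality proves (13).

*Step 4: the bias accumulates.* By (12), there are infinitely many $l$ with $\alpha_l=\max_{j\ge l}\alpha_j$. For such $l$, let $B$ have level

$$n=l+\Big\lceil\frac{2\log(1/\alpha_l)}{\log(2/\lambda^2)}\Big\rceil.$$

Then (13) gives $\sum_{j=l}^nY_j\le C\alpha_l\log(1/\alpha_l)+o(1)\to0$. Put

$$D=\lambda^{n-l}[\varphi_B(qe_1)-\varphi_B(qe_2)],\qquad\text{so that}\qquad|D|\le2\lambda^{n-l}.$$

Fix a block $b\subset B$ of level $l$. With probability $1-o(1)$, we have $\delta(b)\le\epsilon'$, and all blocks containing $b$, together with their siblings, have $\delta\le t_0$.

Replace the patterns of $b$ by any biased configuration $\tilde\xi$ with $\tilde\varphi_b(qe_1)-\tilde\varphi_b(qe_2)>t_1$. On the event just described, Lemma 2(i) shows that the ancestors of $b$ keep $\tilde\delta\le3t_0$. Lemma 2(ii) then gives

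$$\tilde D-D\ge t_1-6L\epsilon-\epsilon'-o(1)\ge t_1/2.$$

Off that event, $|\tilde D-D|\le9p$ by Lemma 2(i). Therefore $\mathbb E[D\mid\xi_b=\tilde\xi]-\mathbb ED\ge t_1/3$ for large $l$. By symmetry, such configurations $\tilde\xi$ have total probability at least $\alpha_l/p^2$.

The centered conditional expectations for different $b$ are orthogonal projections of $D$ onto orthogonal subspaces. Hence

$$4\lambda^{2(n-l)}\ge\operatorname{Var}D\ge\sum_b\operatorname{Var}\mathbb E[D\mid\xi_b]\ge2^{n-l}\frac{\alpha_lt_1^2}{9p^2}.$$

By the choice of $n$, this forces $\alpha_l\ge t_1^2/(36p^2)$, contradicting (12). ∎

It remains to see what the network does instead. For large modules the effective field can be computed, and its strength turns out to count the modules that retrieve each pattern.

**Proof of Theorem 3.** Now $b$ runs over modules, and $J$ is the matrix (3) with $k=n$. Let $x_b$ be a point of $\Sigma_{q_*}$ nearest to $m_b$, with ties broken by a fixed rule. Let $X_\mu$ be the fraction of modules with $x_b=\pm q_*e_\mu$. We tilt the measure by $X_1$:

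$$Z(g)=\sum_\sigma e^{-\beta H_n+g2^nX_1},\qquad|g|\le1,$$

with Gibbs average $\langle\cdot\rangle$. We write $A\approx A'$ if $\limsup_{n\to\infty,\,g\to0}|A-A'|$ tends to zero as $R\to\infty$. Constants $C$ and implied constants do not depend on $R$. The goal is $\mathbb E\langle X_1\rangle\approx1/p$.

*Step 1: modules retrieve patterns.* On $\Sigma_{q_*}$ the Hessian of $F$ is $(1-\chi)\mathrm{Id}$, where $\chi=\hat\beta(1-q_*^2)<1$. So $F-\min F\ge2c_0\operatorname{dist}(\cdot,\Sigma_{q_*})^2$ on $[-1,1]^p$ for some $c_0>0$. Put

$$\mathcal E=c_0\sum_b|m_b-x_b|^2+\frac14\sum_{b,b'}J_{bb'}|m_b-m_{b'}|^2.$$

By (3), $-\beta H_n+\gamma\mathcal E\le\gamma\sum_b(|m_b|^2/2+c_0|m_b-x_b|^2)$, and the right side decouples the modules.

Let $\varsigma_b$ be the total variation distance between the empirical law of the $\xi_i$ in $b$ and the uniform law. Then $\mathbb E\varsigma_b^4\le C/R^2$. By the exponential Chebyshev inequality, the number of configurations with $m_b=y$ is at most

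$$\exp\Big[\sum_{i\in b}\log2\cosh(\hat\beta\xi_i\cdot y)-\gamma|y|^2\Big]\le\exp\Big[-\gamma F(y)-\frac\gamma2|y|^2+CR\varsigma_b\operatorname{dist}(y,\Sigma_{q_*})\Big].$$

The second bound holds because $\cosh(\hat\beta\xi\cdot y)$ does not depend on $\xi$ for $y\in\Sigma_{q_*}$. Each module thus contributes at most $(R+1)^pe^{-\gamma\min F+CR\varsigma_b^2}$ to $\sum_\sigma e^{-\beta H_n+\gamma\mathcal E}$.

Bounding $Q_n$ below by its tangent plane at $m_b\equiv q_*e_1$ gives $2^{-n}\log Z(g)\ge-\gamma\min F-1-CR\theta^n$. Hence, for $R\ge2$,

$$\log\langle e^{\gamma\mathcal E}\rangle\le C\sum_b\big(\log R+R\varsigma_b^2+R\theta^n\big).\tag{14}$$

Let $h_b=\sum_{b'}J_{bb'}m_{b'}$ be the local field, and let $d_b^2=|h_b-x_b|^2+\sum_{b'}J_{bb'}|m_b-m_{b'}|^2$. Jensen's inequality and the symmetry of the tree turn (14) into

$$\mathbb E\langle d_b^2+|m_b-x_b|^2\rangle\le C(R^{-1}\log R+\theta^n).\tag{15}$$

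*Step 2: a sum rule.* Fix $\mu\ne\nu$. Put $\omega_i=\xi_i^\mu\xi_i^\nu$, $z_b=R^{-1/2}\sum_{i\in b}\omega_i$ and

$$K_{bb'}=\frac1R\sum_{i\in b,\ j\in b',\ i\ne j}\mathbb E[\omega_i\omega_j\log Z(g)].$$

Splitting according to whether $|z_b|\le\log R$, and using Hoeffding's inequality and (15), we get, uniformly in $b'$,

$$\sqrt R\;\mathbb E\big[|z_b|\big(\langle d_{b'}^2\rangle+\varsigma_{b'}^2+R^{-1}+|g|+\theta^n\big)\big]\approx0.\tag{16}$$

Replacing $\xi_j$, $j\in b'$, by $\xi'$ multiplies $Z(g)$ by

$$e^{O(|g|+1/R)}\Big\langle\frac{\cosh(\hat\beta\xi'\cdot h_{b'})}{\cosh(\hat\beta\xi_j\cdot h_{b'})}\Big\rangle.$$

The ratio inside is $e^{O(d_{b'})}$, so logarithm and Gibbs average commute up to $O(\langle d_{b'}^2\rangle)$. For $x\in\Sigma_{q_*}$ we have $\tanh(\hat\beta\xi\cdot x)=\xi\cdot x$ and $x^\mu x^\nu=0$. A Taylor expansion at $x$ therefore gives

$$\mathbb E_{\xi'}\big[\xi'^\mu\xi'^\nu\log\cosh(\hat\beta\xi'\cdot h)\big]=\hat\beta h^\mu h^\nu+O(|h-x|^2).$$

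So the average of $\omega_j\log Z(g)$ over $\xi_j$ alone equals $\hat\beta\langle h_{b'}^\mu h_{b'}^\nu\rangle+O(\langle d_{b'}^2\rangle+R^{-1}+|g|)$. By (16), uniformly in $b'$,

$$K_{bb'}\approx\hat\beta\sqrt R\;\mathbb E\big[z_b\langle h_{b'}^\mu h_{b'}^\nu\rangle\big].\tag{17}$$

The omitted terms $i=j$ cost only $O(\mathbb E\langle d_b\rangle)\approx0$.

Now let $T_b=R^{-1}\sum_{i\in b}\xi_i\tanh(\hat\beta\xi_i\cdot h_b)$. We have

$$\begin{aligned}
h_b^\mu h_b^\nu&=\sum_{b'}J_{bb'}m_{b'}^\mu m_{b'}^\nu+O(d_b^2+\theta^n),\\
\langle m_b^\mu m_b^\nu\rangle&=\langle T_b^\mu T_b^\nu\rangle+O(R^{-1}+|g|),\\
T_b^\mu T_b^\nu&=\chi h_b^\mu h_b^\nu+q_*^2R^{-1/2}z_b\mathbf 1_b+O(d_b^2+\varsigma_b^2),
\end{aligned}$$

where $\mathbf 1_b$ indicates that $x_b\in\{\pm q_*e_\mu,\pm q_*e_\nu\}$. The first line bounds a covariance under the weights $J_{bb'}$. The second follows by replacing each $\sigma_i$ with its conditional mean, first in one factor and then in the other, since a single spin moves $m_b$ and $T_b$ by $O(1/R)$. The third comes from

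$$T_b=\Big(\frac1R\sum_{i\in b}\xi_i\xi_i^{\mathsf T}\Big)\big(x_b+\chi(h_b-x_b)\big)+O(d_b^2).$$

Combining these three lines with (16) and (17) gives

$$K_{bb}-\chi\sum_{b'}J_{bb'}K_{bb'}\approx\hat\beta q_*^2\sum_{b'}J_{bb'}\,\mathbb E[z_bz_{b'}\langle\mathbf 1_{b'}\rangle].$$

To evaluate the right side, let $b$ and $b'$ lie in a common block of level $j$, inside a block $B$ of level $k$. For fixed $k$, (15) shows that the points $x_{b''}$, $b''\subset B$, all coincide except with probability $\approx0$. We may therefore replace $\mathbf 1_{b'}$ by its average over $B$.

By the symmetry of $B$, we may then replace $z_bz_{b'}$ by the average of its $2^{k-j}$ independent copies. That average is within $C2^{-(k-j)/2}$ of $\mathbf 1\{b=b'\}$ in $L^2$. Let $k\to\infty$. Modules outside the level-$j$ block of $b$ carry total weight at most $\theta^j$, so we may also let $j\to\infty$. This gives the sum rule

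$$K_{bb}-\chi\sum_{b'}J_{bb'}K_{bb'}\approx\hat\beta q_*^2J_{bb}\,\mathbb E\langle X_\mu+X_\nu\rangle,\qquad J_{bb}\ge\frac{1-\theta}2.\tag{18}$$

*Step 3: the left side of (18) does not feel the tilt.* This is the argument of Aizenman and Wehr [11], carried out on the tree. Fix $R$ and let $D=\log Z(g)-\log Z(0)$.

Removing a block $B$ of level $k$ from all interactions above level $k$ changes $\beta H_n$ by at most $p\gamma\lambda^k$. Hence

$$|\mathbb E[D\mid\xi_B]-\mathbb ED|\le4p\gamma\lambda^k+2^{k+1}|g|.$$

Along any sequence $n\to\infty$, $g\to0$, pass to a subsequence on which $\mathbb E[D\mid\xi_B]-\mathbb ED$ converges for every $k$, to a function $G_k(\xi_B)$. Then $|G_k|\le4p\gamma\lambda^k\le4p\gamma2^{k/2}$, since $\rho\ge3/4$.

For $j<k$, the conditional expectation of $G_k$ given a block $A\subset B$ of level $j$ is $G_j(\xi_A)$. With $V_k=2^{-k}\mathbb EG_k^2$, orthogonality gives

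$$2^{-k}\,\mathbb E\Big(G_k-\sum_AG_j(\xi_A)\Big)^2=V_k-V_j.$$

So $V_k$ increases to a finite limit $V$. By the central limit theorem, $2^{-k/2}G_k$ converges in law to a centered Gaussian of variance $V$. These variables are uniformly bounded, so $V=0$ and every $G_k$ vanishes.

It follows that $K_{bb'}(g)-K_{bb'}(0)\to0$ for each fixed pair of modules. For fixed $R$ the $K_{bb'}$ are uniformly bounded, so the same holds for the left side of (18). At $g=0$ that side is the same for all pairs $\mu\ne\nu$, by symmetry.

Thus the numbers $\mathbb E\langle X_\mu+X_\nu\rangle$ agree for all pairs, in the sense of $\approx$. Because $p\ge3$ and $\sum_\mu X_\mu=1$, this forces $\mathbb E\langle X_1\rangle\approx1/p$.

*Step 4: concentration.* For large $R$ there is now $g_0>0$ such that $|\mathbb E\langle X_1\rangle-1/p|\le\eta/4$ for all $|g|\le g_0$ and all large $n$. Integrating in $g$,

$$\mathbb E\log\big\langle e^{\pm g_02^n(X_1-1/p)}\big\rangle_{n,0}\le g_02^n\eta/4.$$

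By McDiarmid's inequality [14] and Borel–Cantelli, the same bound holds almost surely without the expectation, up to $o(2^n)$. So $|X_1-1/p|>\eta/2$ has exponentially small Gibbs probability, and likewise for every $X_\mu$.

Finally, if more than a fraction $\eta/2$ of the modules have $|m_b-x_b|>\eta$, then $\gamma\mathcal E\ge\hat\beta c_0\eta^3N/2$. By (14) and the law of large numbers, this is also exponentially unlikely once $R$ is large. ∎

These results can be read as a jump in the response to a cue. Multiply the Gibbs weight by $e^{hNm^1}$, and let $n\to\infty$ before $h\downarrow0$.

In a $(q_*,\eta)$-serial network, the event $m^1\ge q_*-\eta$ has mean zero-field probability at least $1/(2p)-o(1)$. Self-averaging and convexity of the pressure then give a response $\mathbb E\langle m^1\rangle$ of at least $q_*-\eta$. In the setting of Theorem 3, the bound $e^{-cN}$ survives a small fixed $h$, so the response is at most $q_*/p+O(\eta)$. For large modules and $p\ge3$, the response therefore falls from about $q_*$ to at most about $q_*/p$ when $\rho$ reaches $3/4$.

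In conclusion, the decay exponent decides how a hierarchical memory works at equilibrium. For $\rho>3/4$, the model of [5] can hold two patterns serially and never three, so the serial solutions of its self-consistency equations do not describe its Gibbs measure there. With large modules, serial processing gives way to parallel processing exactly at $\rho=3/4$. The parallel state is then the equilibrium state, and it needs no prepared initial condition.

Some questions remain. For small $R$ and $p\ge3$, we have not treated $\rho=3/4$, nor shown that serial retrieval persists all the way up to that value. We have not proved that the global overlap vanishes above the threshold. Our statements also concern equilibrium only, and they leave room for long-lived metastable serial states.
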